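\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\jp}{\langle p\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}

\title{The Limits of Isotropic Bragg Reflection:\\
\Large An Index Obstruction to Band Gaps in Planar Media of Low Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard way to design an isotropic photonic band gap is to concentrate the Fourier transform of the permittivity on a ring. For a planar two-phase medium of contrast $\kappa$, built from $N\asymp\kappa^{-2/3}$ gratings with random phases, Maiwald, Sommer, Schulz, Eich and Petrov predicted a complete gap of relative width of order $\kappa^{4/3}$. We prove that this prediction fails as $\kappa\to0$.
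\begin{enumerate}
\item If a weak medium scatters only nearly forward or nearly backward, then every sufficiently large disc carries a quasi-mode, and the density of states has an explicit lower bound. At the Bragg frequency, $N$ gratings of amplitude $O(N^{-2})$ have no gap wider than $CN^{-3}\log N$, whatever their phases. A stealthy hyperuniform medium of contrast $\kappa$ has none wider than $C\kappa^{3/2}\log(1/\kappa)$.
\item With probability tending to one, the two-phase medium above has no gap wider than $2\kappa^{4/3+1/100}$ in the predicted frequency window.
\end{enumerate}
The obstruction is topological. Backscattering nearly conserves the function $(p_1+ip_2)^2$ of the wave vector, and this function has winding number two.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A weak sinusoidal grating reflects the waves that meet it at nearly normal incidence with the right wavelength. It is natural to superpose many gratings, so that every direction lies in the stop band of one of them, and to expect a band gap. The Fourier transform of such a medium is concentrated on a ring of radius twice the wave number. Such rings appear in optimized photonic quasicrystals \cite{RJCTS}, in stealthy hyperuniform media \cite{FTS} and in gyromorphs \cite{CSM}. The same principle guides the current search for gaps at low contrast \cite{Itin}. Whether these designs give true gaps or only pseudogaps is still debated, on the basis of finite simulations; see \cite{SFDST}.

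The quantitative form of the principle is due to Maiwald et al.\ \cite{M1}; see also \cite{M2}. They add $N$ gratings with equally spaced directions and random phases. The refractive index is $\bar n\pm\Delta n$ according to the sign of the sum. Keeping only the interaction of neighbouring gratings, they predict in two dimensions a complete gap with
\begin{equation}\label{pred}
\frac{\Delta\omega}{\omega}\approx0.67\Big(\frac{\Delta n}{\bar n}\Big)^{4/3}
\quad\text{for}\quad N\approx2.36\Big(\frac{\bar n}{\Delta n}\Big)^{2/3},
\end{equation}
however small the contrast.

The rigorous results known to us do not decide this question. The Bethe--Sommerfeld theorems for periodic \cite{P} and generic quasi-periodic \cite{KPS} potentials exclude gaps above an energy that depends on the potential. They give no uniformity as $N\to\infty$. In the other direction, arbitrarily small separable potentials can have Cantor spectrum \cite{DFG}. So low contrast alone does not exclude gaps, and the question is one of width. Elementary perturbation theory bounds the width only by the contrast.

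We show that \eqref{pred} fails in the limit of low contrast, in two steps.
\begin{enumerate}
\item \emph{Media whose scattering is due to the ring alone.} An index argument shows that some states survive in every direction. This is Theorem \ref{T1}.
\item \emph{The binarized medium.} Taking the sign adds diffuse scattering at all angles. We show that it is too weak to remove the surviving states. This is Theorem \ref{T2}.
\end{enumerate}

\subsection{The Models and the Asymptotic Regimes}

\subsubsection{The Models}

Consider a nonmagnetic medium with permittivity $\varepsilon(x)$, $x\in\R^2$, bounded above and below by positive constants. For in-plane propagation, the TM waves are governed by $\mathcal L=-\varepsilon^{-1}\Delta$, which is self-adjoint in $L^2(\varepsilon\,dx)$. Put
\[
\Sigma(\varepsilon)=\{k\ge0:\ k^2\in\spec\mathcal L\}.
\]
A complete gap is a gap for both polarizations. It therefore suffices to bound the gaps of $\Sigma(\varepsilon)$.

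Fix $k>0$ and dilate space by $k$. This leads to the operator
\[
H=H_0+V,\qquad H_0=-\Delta-1,\qquad V(x)=1-\varepsilon(x/k),
\]
on $L^2(\R^2)$, with domain $H^2(\R^2)$. The spectral theorem gives
$\|(-\Delta-k^2\varepsilon)u\|\ge(\inf\varepsilon)\dist(k^2,\spec\mathcal L)\|u\|$. Hence
\begin{equation}\label{transfer}
\dist(k^2,\spec\mathcal L)\le\frac{k^2}{\inf\varepsilon}\,\dist(0,\spec H).
\end{equation}

After normalizing the mean permittivity and the ring radius, the medium of \cite{M1} is
\begin{equation}\label{binary}
\varepsilon(x)=1+\kappa\sgn\sum_{j=1}^N\cos(g_j\cdot x+\phi_j),\qquad
g_j=2\Big(\cos\frac{\pi j}N,\ \sin\frac{\pi j}N\Big).
\end{equation}
The phases $\phi_j$ are independent and uniform on the circle, and $\kappa=2\bar n\Delta n/(\bar n^2+\Delta n^2)$. The Bragg wave number is $k=1$. The gap predicted by \eqref{pred} lies within $O(\kappa^{4/3})$ of it.

\subsubsection{The Asymptotic Regimes}

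Let $\eta>0$ be small and put $\ell=\log(1/\eta)$.

\medskip\noindent\textbf{Definition.}
A real $V\in L^\infty(\R^2)$ is a \emph{ring potential of size $\eta$} if one of the following holds.
\begin{itemize}
\item[(S)] $\|V\|_\infty\le\eta$, and the distribution $\widehat V$ vanishes in the annulus
\[
\mathcal A=\{q:\ \eta<|q|^2<4-\eta\}.
\]
\item[(G)] $V(x)=\sum_{j=1}^Na_j\cos(g_j\cdot x+\phi_j)$, where the angles between the $2N$ vectors $\pm g_j$ are at least $1/N$, and
\[
\big||g_j|^2-4\big|\le\eta,\qquad N^{-2}\le\eta,\qquad a_j^2N^2\le\eta .
\]
\end{itemize}
In both cases $\widehat V$ vanishes in $\mathcal A$. Both classes are invariant under translations and rotations. No periodicity or Diophantine condition is imposed.

\subsection{Function Spaces and Preliminaries}

We write $p=-i\nabla$ and treat functions of $p$ as Fourier multipliers. We set
\[
\jp^2=1+|p|^2,\qquad W=(p_1+ip_2)^2,\qquad \mathcal D=\{u\in H^2(\R^2):\ |x|u\in L^2\}.
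\]
The embedding $\mathcal D\subset L^2$ is compact, and Schwartz functions are dense in $\mathcal D$.

A random potential is \emph{stationary} if translations act on it through a measure-preserving action of $\R^2$ on the probability space. Let $F$ be a random bounded operator that is covariant under this action. Define
\begin{equation}\label{tau}
\|F\|_\tau^2=|Q|^{-1}\,\EE\,\|F1_Q\|_{HS}^2,
\end{equation}
where $Q$ is a bounded set of positive measure. In terms of the kernel this is $\EE\int|F(x,y)|^2dx$. By stationarity it does not depend on $y$, and it equals $\EE\int|F(x,y)|^2dy$. So \eqref{tau} does not depend on $Q$, and
\begin{equation}\label{ideal}
\|F^*\|_\tau=\|F\|_\tau,\qquad\|F_1FF_2\|_\tau\le\|F_1\|\,\|F\|_\tau\,\|F_2\|
\end{equation}
for covariant $F_1,F_2$, with the norms on the right taken uniformly over the sample space. The number $\|1_{[-\delta,\delta]}(H)\|_\tau^2$ is the mean number of states per unit area in $[-\delta,\delta]$. For $V=0$ it equals $\delta/2\pi$.

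The constants in $\lesssim$ are absolute in Section \ref{S2}. In Section \ref{S3} they may depend on the number $A$ of Theorem \ref{T2}.

\subsection{Statement of the Results}

\subsubsection{Ring Potentials: Theorem \ref{T1}}

\begin{theorem}\label{T1}
There are absolute constants $\eta_0,c,C>0$ with the following property. Let $V$ be a ring potential of size $\eta\le\eta_0$, and let
\[
C\eta^{3/2}\ell\le\delta\le\eta .
\]
\begin{enumerate}
\item For every $x_0\in\R^2$ there is $v\in H^2(\R^2)$ with
\[
\|v\|=1,\qquad\|Hv\|\le\delta,\qquad\|v\|_{L^2(B(x_0,C/\delta))}\ge\tfrac14 .
\]
In particular, $\dist(0,\spec H)\le C\eta^{3/2}\ell$.
\item If $V$ is stationary and almost surely a ring potential of size $\eta$, then
\[
\|1_{[-\delta,\delta]}(H)\|_\tau^2\ge c\,\ell^{-2}\Big(\frac\delta\eta\Big)^3\delta .
\]
\end{enumerate}
\end{theorem}

\subsubsection{The Binarized Quasicrystal: Theorem \ref{T2}}

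\begin{theorem}\label{T2}
For every $A\ge1$ there is $\kappa_0>0$ with the following property. Let $\varepsilon$ be given by \eqref{binary}, with $0<\kappa\le\kappa_0$ and $A^{-1}\le N\kappa^{2/3}\le A$. Then, with probability at least $1-\kappa^{1/100}$,
\[
\dist\big(k,\Sigma(\varepsilon)\big)\le\kappa^{4/3+1/100}
\quad\text{for all $k$ with}\quad|k-1|\le A\kappa^{4/3}.
\]
In particular, \eqref{pred} does not hold as $\kappa\to0$ with any positive constant in place of $0.67$.
\end{theorem}

\subsection{Discussion of the Results}

By \eqref{transfer}, Theorem \ref{T1} has the following consequences.
\begin{enumerate}
\item \emph{Graded gratings.} Let $\varepsilon-1$ be a sum of $N$ gratings as in \eqref{binary}, each of amplitude $a\asymp N^{-2}$, without the sign. The overlap of stop bands suggests a gap of order $N^{-2}$. Taking $\eta\asymp N^{-2}$, we find that every gap in the Bragg window has width $O(N^{-3}\log N)$, for all phases. In terms of the root mean square contrast $\kappa\asymp a\sqrt N$, this is $O(\kappa^2\log(1/\kappa))$.
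\item \emph{Stealthy hyperuniform media.} Suppose that $|\varepsilon-1|\le\kappa$ and that $\widehat\varepsilon$ vanishes for $0<|q|<K$. Then (S) holds with $\eta\asymp\kappa$ for all $k\le(1+\kappa)K/2$. So every gap in this range has relative width $O(\kappa^{3/2}\log(1/\kappa))$, whatever the medium looks like for $|q|\ge K$. In one dimension, by contrast, the medium $1+\kappa\cos Kx$ has a gap of relative width of order $\kappa$.
\end{enumerate}
Part 1 of the theorem holds in every disc. The failure is therefore not caused by rare defects.

\medskip
The results have three limitations. They are asymptotic, and we have not computed the constants. Thus they do not contradict the gaps seen in \cite{M1} for $N$ between $10$ and $20$; the simulations there already show the gap closing faster than predicted for larger $N$. They also do not exclude gaps narrower than our bounds, and we do not claim that the exponents are optimal. Finally, they are two-dimensional, and they say nothing about designs that deliberately scatter through intermediate angles.

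\medskip
We now describe the proof. A ring potential sends a wave vector $p$ on the unit circle either close to $p$ or close to $-p$. It therefore nearly conserves $W$. Since $W$ has a nonzero winding number, the pair $(x,W)$ has a nonzero Fredholm index. Consequently $x$ and $W+G$ have a joint approximate zero for any bounded $G$ that nearly commutes with $x$. We take for $G$ a step function of $H$, chosen so that this zero can only occur at the step. In Section \ref{S2} this gives Theorem \ref{T1}. In Section \ref{S3} we compare the density of the states so obtained with the diffuse scattering of the binarized medium.

Several ideas here come from elsewhere. That a Fermi surface carries a topological index in phase space is known in physics as the Fermi surface anomaly \cite{ETS,LWY}. The model system in Lemma \ref{zero} is of the type studied by Jackiw and Rossi \cite{JR}. Pairing a Hamiltonian with a position-dependent Dirac operator is the idea of the spectral localizer \cite{LSB}. To our knowledge, the use of the even function $W$ to obstruct Bragg gaps, and the resulting bounds, are new.

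\section{Proof of Theorem \ref{T1}}\label{S2}

\subsection{Existence of a Zero Mode}

Let $\rho_1,\rho_2,\alpha>0$ and let $G$ be a bounded operator on $L^2(\R^2)$. Put
\[
Z=\rho_1x_1-i\rho_2x_2,\qquad T=\alpha^{-1}W+G,\qquad
B(u,v)=(Zu-T^*v,\ Tu+Z^*v).
\]
Then $B$ is bounded from $\mathcal D^2$ to $(L^2)^2$. If the commutators $[x_j,G]$ are bounded, expanding the square gives
\begin{equation}\label{square}
\|B(u,v)\|^2=\|Zu\|^2+\|Zv\|^2+\|Tu\|^2+\|T^*v\|^2+2\operatorname{Re}\langle[Z,T]u,v\rangle .
\end{equation}
This is immediate for Schwartz functions and extends to $\mathcal D^2$ by density.

\begin{lemma}\label{zero}
For every bounded $G$, the kernel of $B$ is nontrivial.
\end{lemma}

\begin{proof}
Multiplying $B$ by $\alpha$, we may assume $\alpha=1$. Let $B_0$ be the operator with $G=0$. The commutator $[Z,W]$ is a first-order operator with constant coefficients, and $\|Wu\|=\|\Delta u\|$. So \eqref{square} gives
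\[
\|\psi\|_{\mathcal D^2}\le C(\rho_1,\rho_2)\big(\|B_0\psi\|+\|\psi\|\big).
\]
Hence $B_0$ has closed range and finite-dimensional kernel. The index of a semi-Fredholm operator is unchanged by compact perturbations and along norm-continuous paths of such operators \cite[Ch.~IV, \S5]{Kato}. The difference $B-B_0$ is compact on $\mathcal D^2$. It therefore suffices to show that $B_0$ has positive index when $\rho_1=\rho_2=\rho$.

In this case $[W,Z^*]=0$, because $p_1+ip_2$ commutes with $x_1+ix_2$. Let $B_0^\dagger(u,v)=(Z^*u+W^*v,\,-Wu+Zv)$. On pairs of Schwartz functions,
\[
B_0B_0^\dagger=(\Delta^2+\rho^2|x|^2)\,I .
\]
The Fourier transform turns this operator into $-\rho^2\Delta+|\xi|^4$. That operator is essentially self-adjoint on Schwartz space \cite[Theorem X.28]{RS}, and it has a positive lower bound. So $B_0$ has dense range, and it is therefore onto.

It remains to find one element of the kernel. Write $\zeta=\xi_1+i\xi_2=re^{i\vartheta}$. The equation $B_0(u,v)=0$ becomes
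\[
2i\rho\,\partial_\zeta\hat u=\bar\zeta^2\hat v,\qquad 2i\rho\,\partial_{\bar\zeta}\hat v=-\zeta^2\hat u .
\]
For $\hat u=f_1(r)$ and $\hat v=-ie^{i\vartheta}f_2(r)$, it reads
\[
\rho f_1'=-r^2f_2,\qquad\rho\,(f_2'-f_2/r)=-r^2f_1 .
\]
The modified Bessel functions satisfy $(y^\nu K_\nu)'=-y^\nu K_{1-\nu}$. Hence a solution is
\[
f_1=y^{2/3}K_{2/3}(y),\qquad f_2=y^{2/3}K_{1/3}(y),\qquad y=r^3/(3\rho).
\]
The resulting $\hat u,\hat v$ are Lipschitz, since $f_2=O(r)$ at the origin. They decay exponentially together with their gradients. So $(u,v)\in\mathcal D^2$, and the index is positive.
\end{proof}

\subsection{A-Priori Estimates}

From now on $V$ is a ring potential of size $\eta\le\eta_0$. Put $s_j=2^j\eta$, and let $J$ be the least integer with $s_J>1/2$. Thus $J\lesssim\ell$ and $s_J\le1$. Decompose the identity into the Fourier multipliers
\[
E_0=1_{\{|H_0|\le s_0\}},\qquad E_j=1_{\{s_{j-1}<|H_0|\le s_j\}}\quad(0<j<J),\qquad E_J=1_{\{|H_0|>s_{J-1}\}}.
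\]

\subsubsection{Coupling between Shells}

\begin{lemma}\label{blocks}
For $0\le j,l\le J$,
\begin{align}
\|E_jVE_l\|&\lesssim\eta\,2^{(j+l)/4},\label{b1}\\
\big\|\jp^{-2}[E_jVE_l,W]\jp^{-2}\big\|&\lesssim\eta\,2^{(j+l)/4}\big(\sqrt{s_j}+\sqrt{s_l}\big).\label{b2}
\end{align}
In particular, $\|V\|_\infty\lesssim\sqrt\eta$.
\end{lemma}

\begin{proof}
In case (S), \eqref{b1} is trivial. In case (G), we claim that for every $p\in\R^2$ and every $j$, at most $CN\sqrt{s_j}$ of the vectors $q=\pm g_m$ place $p+q$ in the $j$-th shell.

For $j=J$ this is clear. Let $j<J$. The condition $\big||p+q|^2-1\big|\le s_j$ forces $1/2\le|p|\le4$. Since $|q|=2+O(\eta)$, it confines the cosine of the angle between $p$ and $q$ to an interval of length $O(s_j)$. So the angle lies in at most two arcs of length $O(\sqrt{s_j})$. The claim follows because $N\sqrt{s_j}\ge1$.

Schur's test now gives $\|E_jVE_l\|\lesssim\max_m|a_m|\,N(s_js_l)^{1/4}$, which is \eqref{b1}. Summing over $j$ and $l$ gives $\|V\|_\infty\lesssim\eta2^{J/2}\lesssim\sqrt\eta$.

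If $j=J$ or $l=J$, then \eqref{b2} follows from \eqref{b1}. Otherwise put $s=\max(s_j,s_l)\le1/2$, and take $p,p'$ in the two shells. We have
\[
|W(p)-W(p')|=|p-p'|\,|p+p'|,\qquad|p-p'|^2+|p+p'|^2\le4+4s .
\]
If $p-p'\notin\mathcal A$, then either $|p-p'|^2\le s$ or $|p+p'|^2\le5s$. In both cases $|W(p)-W(p')|<r:=6\sqrt s$.

Let $w$ be the real or the imaginary part of $W$, restricted to $|p|^2\le3/2$. Let $Q_n=1_{\{nr\le w<(n+1)r\}}$ and $F=E_jVE_l$. Since $\widehat V$ vanishes in $\mathcal A$, we have $Q_nFQ_{n'}=0$ for $|n-n'|\ge3$. Thus $F=\sum_{|d|\le2}F_d$, where $F_d=\sum_nQ_{n+d}FQ_n$ has norm at most $\|F\|$.

The multiplier $w'=\sum_nnrQ_n$ satisfies $\|w-w'\|\le r$ and $[w',F]=\sum_drd\,F_d$. Hence $\|[w,F]\|\le8r\|F\|$, which gives \eqref{b2}.
\end{proof}

\subsubsection{Estimates for the Resolvent}

Let $\eta^2\le\delta\le\eta$ and $\delta_0=\delta/10$. Define
\[
P=1_{[-\delta,\delta]}(H),\qquad\Theta=\theta(H),\qquad\theta(\lambda)=\frac1\pi\arg(\lambda+i\delta_0)\in(0,1).
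\]
The function $\theta$ is a smoothed step:
\begin{equation}\label{step}
\theta(\lambda)\le\frac{\delta_0}{\pi\lambda}\quad(\lambda>0),\qquad
1-\theta(\lambda)\le\frac{\delta_0}{\pi|\lambda|}\quad(\lambda<0).
\end{equation}

Let $\Gamma$ be the path from $3$ to $3i$ along the circle $|z|=3$, followed by the segment from $3i$ to $i\delta_0$. Write $R(z)=(H+z)^{-1}$ and $R_0(z)=(H_0+z)^{-1}$. Since $H\ge-2$, integrating $(\lambda+z)^{-1}$ along $\Gamma$ gives
\begin{equation}\label{contour}
\Theta=\frac1{2\pi i}\Big(\int_\Gamma-\int_{\overline\Gamma}\Big)R(z)\,dz,
\qquad\|\jp^2R(z)\|\lesssim\frac1{|z|}\quad\text{on }\Gamma\cup\overline\Gamma .
\end{equation}
The same formulas hold for $H_0$.

\begin{lemma}\label{resolvent}
We have
\begin{equation}\label{K}
\mathcal K:=\int_{\Gamma\cup\overline\Gamma}\|[W,R(z)]\|\,|dz|\lesssim\frac{\eta^{3/2}\ell}{\delta}
\end{equation}
and
\begin{equation}\label{tails}
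\|\jp^2E_jP\|\lesssim2^{-3j/4}\qquad(0\le j\le J).
\end{equation}
\end{lemma}

\begin{proof}
For $\delta_0\le t\le3$ put
\[
r_j=\max_\pm\|\jp^2E_jR(\pm it)\|,\qquad
\sigma=\sum_j2^{j/4}r_j,\qquad\sigma'=\sum_j2^{j/4}\sqrt{s_j}\,r_j .
\]
By \eqref{contour}, $r_j\lesssim1/t$ for all $j$. For $j\ge1$ we have $\|\jp^2E_jR_0(\pm it)\|\lesssim(s_j+t)^{-1}$. The Lippmann--Schwinger equation $R=R_0-R_0VR$ and \eqref{b1} therefore give
\begin{equation}\label{rj}
r_j\lesssim\frac{1+\eta2^{j/4}\sigma}{s_j+t}\qquad(j\ge1).
\end{equation}
Use the first bound for $j\le j_0$ and \eqref{rj} for $j>j_0$. This yields
\[
\sigma\le\frac{C2^{j_0/4}}t+C\sum_j\frac{2^{j/4}}{s_j+t}+C2^{-j_0/2}\sigma .
\]
A fixed large $j_0$ absorbs the last term. The middle sum is $O(\eta^{-1/4}(\eta+t)^{-3/4})$. Hence
\begin{equation}\label{sigma}
\sigma\lesssim t^{-1}(1+t/\eta)^{1/4}.
\end{equation}
Inserting \eqref{rj} into $\sigma'$ gives
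\[
\sigma'\lesssim\eta^{-1/4}(\eta+t)^{-1/4}+\sqrt\eta\,\ell\,\sigma .
\]

As quadratic forms, $[W,R]=R[V,W]R$. By \eqref{b2},
\[
\|[W,R(\pm it)]\|\lesssim\eta\,\sigma\sigma'
\lesssim\frac{\sqrt\eta}{t}+\eta^{3/2}\ell\,\frac{(1+t/\eta)^{1/2}}{t^2}.
\]
The integral over $[\delta_0,3]$ is $O(\sqrt\eta\,\ell+\eta^{3/2}\ell/\delta)$. On the two arcs, $\|[W,R]\|\lesssim\|V\|_\infty\lesssim\sqrt\eta$. Since $\delta\le\eta$, this proves \eqref{K}.

Finally, $P=R(i\delta)(H+i\delta)P$, so the left side of \eqref{tails} is at most $2\delta r_j$ with $t=\delta$. Now apply \eqref{rj} and \eqref{sigma}, or the bound $r_0\lesssim1/\delta$ when $j=0$.
\end{proof}

\subsection{Construction of the Quasi-Modes}

Let $C_1$ be a large absolute constant and $c_1$ a small one, both fixed below. Put
\[
\alpha=\frac{C_1\eta^{3/2}\ell}{\delta},\qquad\rho_1=c_1\delta,\qquad\rho_2=\frac{c_1\delta}{\alpha}.
\]
We take the constant $C$ of Theorem \ref{T1} to be at least $100C_1$. Then
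\begin{equation}\label{alpha}
C_1\sqrt\eta\,\ell\le\alpha\le\tfrac1{100},\qquad\delta\le\alpha^2,\qquad\mathcal K\lesssim\alpha/C_1 .
\end{equation}
Define a rectangle in space and a pair of antipodal caps in frequency by
\[
Q=\{|x_1|\le1/\rho_1,\ |x_2|\le1/\rho_2\},\qquad\Pi=1_{\{|W(p)-1|\le24\alpha\}}.
\]

\begin{proposition}\label{mode}
There is a unit vector $\varphi\in\mathcal D$ with
\[
\|P\varphi\|\ge\tfrac13,\qquad\|(1-1_Q)\varphi\|\le\tfrac1{12},\qquad\|(1-\Pi)\varphi\|\le\tfrac1{12}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an approximate joint zero.} Apply Lemma \ref{zero} with
\[
T=\alpha^{-1}(W-1)+1-2\Theta .
\]
Let $(u,v)$ be an element of the kernel with $\|u\|^2+\|v\|^2=1$. We have $[x_j,R]=-2iRp_jR$. So \eqref{contour} gives $\|[x_j,\Theta]\|\lesssim1/\delta$, and \eqref{square} applies:
\[
X^2:=\|Zu\|^2+\|Zv\|^2+\|Tu\|^2+\|T^*v\|^2\le2\|[Z,T]u\| .
\]

Since $\|1-2\Theta\|\le1$, we have $\|(W-1)u\|\le\alpha(1+X)$. Hence $\|[x_j,W]u\|\lesssim\|\,|p|u\|\lesssim1+X$.

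The commutator with $x_2$ has a better bound. The symbols satisfy $|p_2|\le|W(p)-1|$. Therefore
\[
\|p_2R(z)u\|\le\|R(z)\|\,\|(W-1)u\|+\|[W,R(z)]\|,
\]
and \eqref{contour} and \eqref{alpha} give
\[
\|[x_2,\Theta]u\|\lesssim\frac{\alpha(1+X)+\mathcal K}{\delta}\lesssim\frac{\alpha(1+X)}{\delta}.
\]
Altogether,
\[
X^2\lesssim\Big(\frac{\rho_1+\rho_2}{\alpha}+\frac{\rho_1}{\delta}+\frac{\rho_2\alpha}{\delta}\Big)(1+X)\lesssim c_1(1+X),
\]
so $X\lesssim\sqrt{c_1}$.

One of $u,v$ has norm at least $1/\sqrt2$. Normalize it and call it $\varphi$. Let $M=\alpha^{-1}(W-1)+1$ if it is $u$, and $M=\alpha^{-1}(W^*-1)+1$ if it is $v$. Then
\begin{equation}\label{joint}
\|Z\varphi\|\le e,\qquad\|(M-2\Theta)\varphi\|\le e,\qquad e:=\sqrt2X\lesssim\sqrt{c_1}.
\end{equation}
Choose $c_1$ so that $e\le1/400$. Then $\|(W-1)\varphi\|\le2\alpha$. The second and third inequalities of the proposition follow from Chebyshev's inequality.

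\medskip
\emph{Step 2: the zero lies at the step.} Let $F_\pm=1_{\{\pm H_0>\alpha/2\}}$. On $\Gamma\cup\overline\Gamma$ we have $\|F_\pm R_0\|\le2/\alpha$. Using $R-R_0=-R_0VR$ in \eqref{contour}, we get
\[
\|F_\pm(\Theta-\theta(H_0))\|\lesssim\alpha^{-1}\|V\|_\infty\,\ell\lesssim1/C_1 .
\]
Together with \eqref{step} and \eqref{alpha}, this gives
\[
\beta:=\|F_+\Theta\|+\|F_-(1-\Theta)\|\lesssim1/C_1,\qquad
\beta':=\|[M,\Theta]\|\le\mathcal K/\alpha\lesssim1/C_1 .
\]
Fix $C_1$ so that $4\beta'+\beta\le3/100$.

Put $y=\Theta(1-\Theta)\varphi$. Applying $\Theta$ and $1-\Theta$ to $(M-2\Theta)\varphi$ and commuting, we obtain
\[
\|(M-2)\Theta\varphi\|\le2\|y\|+e+\beta',\qquad\|M(1-\Theta)\varphi\|\le2\|y\|+e+\beta'.
\]
Since $|W(p)|=1+H_0(p)$, the symbol of $M$ satisfies
\[
|M-2|\ge\tfrac12\ \text{ where }H_0\le\tfrac\alpha2,\qquad
|M|\ge\tfrac12\ \text{ where }H_0\ge-\tfrac\alpha2 .
\]
It follows that
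\begin{align*}
1&\le\|(1-F_+)\Theta\varphi\|+\|(1-F_-)(1-\Theta)\varphi\|+\beta\\
&\le8\|y\|+4(e+\beta')+\beta\ \le\ 8\|y\|+\tfrac1{25}.
\end{align*}
Thus $\|y\|\ge0.12$. On the other hand, $\theta(1-\theta)\le1/4$ everywhere. By \eqref{step}, $\theta(1-\theta)\le1/(10\pi)$ outside $[-\delta,\delta]$. So $\|y\|\le\frac14\|P\varphi\|+0.032$, which gives $\|P\varphi\|\ge1/3$.
\end{proof}

\subsection{End of the Proof of Theorem \ref{T1}}

For part 1, translate so that $x_0=0$, and put $v=P\varphi/\|P\varphi\|$. Then $\|Hv\|\le\delta$ and $\langle v,\varphi\rangle\ge1/3$. Hence $\|1_Qv\|\ge1/3-1/12=1/4$. The rectangle $Q$ lies in $B(0,C/\delta)$ once $C\ge2/c_1$.

For part 2, Proposition \ref{mode} gives $\|P\Pi1_Q\|\ge1/3-1/12-1/12=1/6$. Apply this to the rotations of $V$. Let $\Pi_\vartheta=1_{\{|W(p)-e^{2i\vartheta}|\le24\alpha\}}$, and let $Q_\vartheta$ be $Q$ rotated by $\vartheta$. Then $\|P\Pi_\vartheta1_{Q_\vartheta}\|\ge1/6$ almost surely.

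The Hilbert--Schmidt norm dominates the operator norm. So \eqref{tau} and \eqref{ideal} give
\[
\|\Pi_\vartheta P\|_\tau^2=\|P\Pi_\vartheta\|_\tau^2\ge\frac1{36|Q|}\gtrsim\frac{\delta^2}{\alpha}.
\]
We can choose at least a constant times $1/\alpha$ angles for which the projections $\Pi_\vartheta$ are mutually orthogonal. Summing over them,
\[
\|P\|_\tau^2\gtrsim\frac{\delta^2}{\alpha^2}\gtrsim\frac{\delta^4}{\eta^3\ell^2}.
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{T2}}\label{S3}

\subsection{Separating the Ring from the Diffuse Part}

Fix $k$ with $|k-1|\le A\kappa^{4/3}$. From now on $g_j$ denotes the vector of \eqref{binary} divided by $k$. These vectors have a common length $g\in[1.9,2.1]$. We study
\[
H'=H_0-\kappa\sgn S,\qquad S(x)=\sum_{j=1}^N\cos(g_j\cdot x+\phi_j).
\]
This family is stationary under the action $\phi_j\mapsto\phi_j+g_j\cdot y$.

Expand $f(\phi)=\sgn\sum_j\cos\phi_j$ in a Fourier series $\sum_{n\in\mathbb Z^N}c_ne^{in\cdot\phi}$. The coefficients have three properties:
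\begin{itemize}
\item $\sum_n|c_n|^2=1$;
\item $c_n$ is real and invariant under permutations and sign changes of the entries of $n$;
\item $c_n=0$ unless $\sum_jn_j$ is odd, since adding $\pi$ to every $\phi_j$ changes the sign of $f$.
\end{itemize}
Let $b/2$ be the common value of $c_n$ at the $2N$ vectors $n=\pm e_j$. Then $|b|\le\sqrt{2/N}$. Write
\[
\sgn S=bS+h,\qquad V=-\kappa bS,\qquad H=H_0+V,\qquad H'=H-\kappa h .
\]
The potential $V$ satisfies (G) with
\begin{equation}\label{etakappa}
\eta=10A^2\kappa^{4/3}.
\end{equation}
We use the notation of Section \ref{S2} for this $H$.

Regard $n$ as a random vector with law $|c_n|^2$, and denote this law by $\mathbf P$. Put
\[
q=\sum_jn_jg_j,\qquad\mathcal E=\{n\ne\pm e_1,\dots,\pm e_N\}.
\]
The characters $e^{in\cdot\phi}$ are orthonormal. Hence, for bounded Fourier multipliers $m_1,m_2$,
\begin{equation}\label{power}
\|m_1(p)\,h\,m_2(p)\|_\tau^2=\frac1{4\pi^2}\int_{\R^2}|m_2(p)|^2\ \mathbf E\big[1_{\mathcal E}\,|m_1(p+q)|^2\big]\,dp .
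\end{equation}

\subsection{Counting Lemmas for the Diffuse Part}

We use the following theorem of Hal\'asz \cite{Halasz}. Let $b_1,\dots,b_m\in\R^2$ and $\gamma>0$. Suppose that for every unit vector $e$, at least $\gamma m$ of the $b_i$ satisfy $|b_i\cdot e|\ge1$. Then, for independent uniform signs, $\sum\pm b_i$ lies in any given open unit disc with probability at most $C(\gamma)/m$.

\begin{lemma}\label{walk}
For $0\le\varrho\le3$ we have
\begin{align}
\mathbf P\big(\mathcal E,\ \big||q|-\varrho\big|\le u\big)&\lesssim u^{1/2}&&(u\ge\kappa),\label{w1}\\
\mathbf P\big(\mathcal E,\ |q|\le u\big)&\lesssim u^{3/2}&&(u\ge\sqrt\kappa).\label{w2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $u\le1/4$, so both events force $|q|\le4$. Recall that $1/N\asymp\kappa^{2/3}$. Let $m$ be the number of nonzero entries of $n$.

\medskip
\emph{Case $m=1$.} On $\mathcal E$ the nonzero entry has modulus at least $3$. So $|q|>5$, and this case contributes nothing.

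\medskip
\emph{Case $m>N/2$.} The probability $\mathbf P(n_j\neq0)$ is the mean conditional variance of $f$ in the variable $\phi_j$. It is at most the probability that $|\sum_{l\ne j}\cos\phi_l|\le1$. By the Berry--Esseen theorem this is $O(N^{-1/2})$. Hence $\mathbf E\,m\lesssim\sqrt N$ and $\mathbf P(m>N/2)\lesssim N^{-1/2}$.

Given the moduli $|n_j|$, the signs are independent and uniform. For any unit vector $e$, at most $0.36N+1$ of the $g_j$ satisfy $|g_j\cdot e|<1$. So Hal\'asz's theorem applies, and $|q|\le4$ has conditional probability $O(1/N)$. This case contributes $O(N^{-3/2})$, which is enough for both bounds.

\medskip
\emph{Case $2\le m\le N/2$.} Condition on the nonzero moduli $k_1\ge\dots\ge k_m$. By symmetry,
\[
q=\sum_{i\le m}k_i\omega_i,
\]
where the $\omega_i$ are vectors $\pm g_j$ with uniformly chosen distinct indices and independent signs. Given the other steps, the joint law of the first two or three is at most a constant times that of independent steps, each uniform on the $2N$ vectors $\pm g_j$. We may therefore treat them as such.

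For one such step $\omega$, an integer $k'\ge1$ and $y\in\R^2$, we have
\begin{align}
\mathbf P(|y+k'\omega|\le u')&\lesssim u'+N^{-1}&&(0<u'\le1),\label{one}\\
\mathbf P\big(\big||y+k'\omega|-\varrho'\big|\le u\big)&\lesssim\min\{1,(u/|y|)^{1/2}\}+N^{-1}&&(0\le\varrho'\le3k').\label{ring}
\end{align}
The first bound counts equally spaced points on an arc. In the second, the cosine of the angle between $y$ and $\omega$ is confined to an interval of length $O(u/|y|)$.

Apply \eqref{ring} to $\omega_1$, with $y+k_2\omega_2$ in place of $y$. Average over $\omega_2$, using \eqref{one} on dyadic ranges of $|y+k_2\omega_2|$. This gives
\begin{equation}\label{two}
\mathbf P\big(\big||y+k_1\omega_1+k_2\omega_2|-\varrho'\big|\le u\big)\lesssim u^{1/2}+N^{-1}\qquad(0\le\varrho'\le3k_1).
\end{equation}
Since $1/N\lesssim u^{1/2}$, this proves \eqref{w1}.

For \eqref{w2}, suppose first that $m=2$. Then $k_1+k_2$ is odd, so $k_1\ne k_2$ and $|q|\ge g>1$. Now let $m\ge3$. The event $|q|\le u$ requires the sum of all steps but the third to have modulus within $u$ of $k_3g\le3k_1$. By \eqref{two} this has probability $O(u^{1/2}+1/N)$. Given that sum, \eqref{one} supplies a further factor $O(u+1/N)$. For $u\ge\sqrt\kappa\ge1/N$ the product is $O(u^{3/2})$.
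\end{proof}

\begin{lemma}\label{onshell}
Let $1/2\le r^2\le3/2$. Let $p$ be uniform on the circle $|p|=r$ and independent of $n$. Then, for $s\ge\kappa$,
\[
\mathbf P\big(\mathcal E,\ \big||p+q|^2-1\big|\le s\big)\lesssim s^{3/4}\ell .
\]
\end{lemma}

\begin{proof}
We may assume $s\le1$. By \eqref{w2}, the event $|q|\le\sqrt s$ contributes $O(s^{3/4})$.

Now fix $q$ with $|q|>\sqrt s$, and let $\vartheta$ be the angle between $p$ and $q$. The condition reads $|\cos\vartheta-\gamma|\le\lambda$, where
\[
\gamma=\frac{1-r^2-|q|^2}{2r|q|},\qquad\lambda=\frac s{2r|q|}.
\]
The set of such angles has measure $O\big(\lambda\,(|1-|\gamma||+\lambda)^{-1/2}\big)$. Moreover,
\[
2r|q|\,|1\mp\gamma|=\big|(r\pm|q|)^2-1\big|\ge\min(d_+,d_-),\qquad
d_\pm:=\big||q|-|1\pm r|\big| .
\]
So the conditional probability is at most a constant times
\[
s\,|q|^{-1/2}\sum_\pm(d_\pm+s)^{-1/2}\le s^{3/4}\sum_\pm(d_\pm+s)^{-1/2}.
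\]
A dyadic decomposition and \eqref{w1} give $\mathbf E\big[1_{\mathcal E}(d_\pm+s)^{-1/2}\big]\lesssim\ell$. The lemma follows.
\end{proof}

\begin{proposition}\label{diffuse}
Let $\eta^2\le\delta\le\eta$ and $Y=\kappa(H_0+i\kappa)^{-1}$. Then
\[
\|YhP\|_\tau^2\lesssim\eta\,\kappa^{3/4}\ell .
\]
\end{proposition}

\begin{proof}
The symbol of $Y$ satisfies $|Y|^2\lesssim\sum_{m\ge0}4^{-m}1_{\{|H_0|\le2^m\kappa\}}$. For $j<J$, the $j$-th shell is rotation invariant, has area $O(s_j)$ and lies in $\{1/2\le|p|^2\le3/2\}$. So \eqref{power} and Lemma \ref{onshell} give
\[
\|YhE_j\jp^{-2}\|_\tau^2\lesssim s_j\,\kappa^{3/4}\ell\qquad(j<J).
\]
For $j=J$, \eqref{power} gives the bound $C\int|Y(p)|^2dp\lesssim\kappa$. By \eqref{ideal} and \eqref{tails},
\begin{align*}
\|YhP\|_\tau&\le\sum_{j}\|YhE_j\jp^{-2}\|_\tau\,\|\jp^2E_jP\|\\
&\lesssim\sum_{j<J}2^{-j/4}\big(\eta\kappa^{3/4}\ell\big)^{1/2}+\eta^{3/4}\kappa^{1/2}
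\ \lesssim\ \big(\eta\kappa^{3/4}\ell\big)^{1/2}.\qedhere
\end{align*}
\end{proof}

\subsection{End of the Proof of Theorem \ref{T2}}

Take $\delta=\frac1{10}\kappa^{4/3+1/100}$. For small $\kappa$, this $\delta$ lies in the range of Theorem \ref{T1}. Let $\mathcal G$ be the set of phases for which
\[
\dist(0,\spec H')\ge2\delta .
\]
This event is invariant under translations. If it has positive probability, the law of the phases conditioned on $\mathcal G$ is stationary. Part 2 of Theorem \ref{T1} then gives
\begin{equation}\label{lower}
\|1_{\mathcal G}P\|_\tau^2\gtrsim\PP(\mathcal G)\,\frac{\delta^4}{\eta^3\ell^2}.
\end{equation}
The left side is finite, because $\jp^2P$ is bounded and $\|\jp^{-2}\|_\tau<\infty$.

On $\mathcal G$ the operator $H'$ is invertible. Since $H'=H-\kappa h$,
\[
P=(H')^{-1}HP-(H')^{-1}(H_0+i\kappa)\,YhP .
\]
Here $\|(H')^{-1}HP\|\le1/2$. Also $H_0=H'+\kappa\sgn S$, so $\|(H')^{-1}(H_0+i\kappa)\|\le1+\kappa/\delta\lesssim\kappa/\delta$. By \eqref{ideal},
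\[
\|1_{\mathcal G}P\|_\tau\le\tfrac12\|1_{\mathcal G}P\|_\tau+\frac{C\kappa}{\delta}\|YhP\|_\tau .
\]
We combine this with \eqref{lower}, Proposition \ref{diffuse} and \eqref{etakappa}:
\[
\PP(\mathcal G)\lesssim\frac{\eta^4\kappa^{11/4}\ell^3}{\delta^6}\lesssim\kappa^{1/12-6/100}\,\ell^3 .
\]

Finally, cover the interval $|k-1|\le A\kappa^{4/3}$ by a $\delta$-net with $O(\kappa^{-1/100})$ points. The probability that $\mathcal G$ occurs at some point of the net is $O(\kappa^{1/75}\ell^3)$. This is at most $\kappa^{1/100}$ for small $\kappa$.

Outside this event, \eqref{transfer} applied to $H'$ gives $\dist(k,\Sigma(\varepsilon))\le4\delta$ at every point of the net. So $\dist(k,\Sigma(\varepsilon))\le5\delta\le\kappa^{4/3+1/100}$ on the whole interval. This completes the proof.\qed

\end{document}
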